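\documentclass[12pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\non}{\mathrm{non}(\mathcal M)}
\newcommand{\cov}{\mathrm{cov}(\mathcal M)}
\newcommand{\cof}{\mathrm{cof}(\mathcal N)}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\sq}[1]{\square^{val}_{#1}}

\title{On isomorphic reduced powers without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the free filters $D$ on $\omega$ modulo which all elementarily equivalent structures of cardinality $\le\aleph_0$, or $\le\aleph_1$, have isomorphic reduced powers. The criterion is a variant $\sq{\kappa,D}$ of the finite square principle of Kennedy and Shelah. It follows that Keisler's isomorphism theorem for countable structures implies $\non\le\cov$, that for cardinality $\aleph_1$ it implies $\non=\aleph_1$, and that both versions hold in the Sacks model. This answers three questions of Goto. For the cofinite filter, the version for $\aleph_1$ is equivalent to $\cof=\aleph_1$, while the countable version is consistent with Martin's Axiom and a large continuum. The corresponding statement for ultraproducts of countable structures is equivalent to CH.
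\end{abstract}

Keisler \cite{K} deduced from CH that elementarily equivalent structures of cardinality $\le\aleph_1$ have isomorphic ultrapowers modulo every nonprincipal ultrafilter on $\omega$. (All languages in this paper are countable.) Shelah \cite{S1} dispensed with CH by enlarging the index set. If the index set is to remain $\omega$, some hypothesis is needed, and the problem is to say which. Let $\KT(\kappa)$ be the statement that any two elementarily equivalent structures of cardinality $\le\kappa$ have isomorphic ultrapowers modulo some ultrafilter on $\omega$. Then $\KT(\aleph_0)$ follows from Martin's Axiom \cite{ER}, but it is not provable in ZFC \cite{S2}.

Golshani and Shelah \cite{GS1} proved that $\KT(2^{\aleph_0})$ is equivalent to CH. In \cite{GS2} they forced a model of $\neg$CH in which, subject to a side condition on the sequences of factors, elementarily equivalent ultraproducts of structures of cardinality $\le\aleph_1$ are isomorphic for every nonprincipal ultrafilter. Goto \cite{G} showed that $\KT(\aleph_1)$ implies $\mathfrak b=\aleph_1$, that $\KT(\aleph_0)$ implies $\mathrm{cov}(\mathcal N)\le\mathfrak d$, and that $\KT(\aleph_0)$ follows from $\cov=\mathfrak c=2^{<\mathfrak c}$. Here $\mathcal M$ and $\mathcal N$ are the meager and null ideals, and our notation for cardinal invariants is that of \cite{B}. Goto's paper ends by asking:

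\begin{quote}
Does $\KT(\aleph_1)$ imply $\non=\aleph_1$?

Does $\KT(\aleph_0)$ imply $\non\le\cov$?

Is $\KT(\aleph_0)$ true in the Sacks model?
\end{quote}

We answer all three questions positively, by finding an exact combinatorial equivalent of Keisler's theorem for each individual filter.

The method comes from Kennedy and Shelah \cite{KS1,KS2}. Their principle $\square^{fin}_{\lambda,D}$ provides coherent finite subsets of $\lambda^+$, along which finite Ehrenfeucht--Fra\"\i ss\'e games can be played one coordinate at a time. Conversely, in \cite{KS2} they recover the principle by sending a suitable test structure into a reduced power and reading off the coordinates. For $\lambda=\aleph_0$ their principle is a theorem of ZFC. We include a proof.

\begin{lemma}\label{square}
There are sets $u^\zeta_n\subseteq\zeta$, for $\zeta<\omega_1$ and $n<\omega$, such that
\begin{itemize}
\item[(a)] $|u^\zeta_n|\le n$;
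\item[(b)] if $\xi<\zeta$, then $\xi\in u^\zeta_n$ for all large $n$;
\item[(c)] if $\xi\in u^\zeta_n$, then $u^\xi_n=u^\zeta_n\cap\xi$.
\end{itemize}
\end{lemma}

\proof We use recursion on $\zeta$, arranging also that $n-|u^\zeta_n|\to\infty$. Write $v^\xi_n=u^\xi_n\cup\{\xi\}$, and let $u^0_n=\emptyset$. For $\zeta>0$ take $\zeta_0\le\zeta_1\le\cdots<\zeta$ such that each $\xi<\zeta$ is at most some $\zeta_k$. Choose $m_0<m_1<\cdots$ so that for $n\ge m_k$ we have $\zeta_0,\dots,\zeta_k\in v^{\zeta_k}_n$ and $|v^{\zeta_k}_n|\le n-k$. Put $u^\zeta_n=v^{\zeta_k}_n$ for $m_k\le n<m_{k+1}$, and $u^\zeta_n=\emptyset$ for $n<m_0$. The size requirements are clear, and (c) is inherited from $\zeta_k$. For (b), let $\xi\le\zeta_j$. For large $n$ we have $\xi\in v^{\zeta_j}_n$ and $\zeta_j\in u^\zeta_n$, so $\xi\in u^\zeta_n$ by (c). \qed

A game of length $\omega_1$ played in this way reaches only $\aleph_1$ elements of the reduced power, which is why an isomorphism requires CH in \cite{KS2}. We shall instead impose coherence on the \emph{values} of functions. One member of the coherent family can then account for continuum many elements. The test structure will be a nonstandard model of arithmetic.

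Two related ideas should be mentioned. The forcing of \cite{GS2} also builds isomorphisms out of finite games. Shelah and Stepr\=ans \cite{SS} used small covering families in place of CH to construct automorphisms of $\mathcal P(\omega)/\mathrm{fin}$.

For $w\in\omega^\omega$, a \emph{$w$-slalom} is a sequence of sets $S(n)\subseteq\omega$ with $|S(n)|\le w(n)$. We quote the following results of Bartoszy\'nski and Miller.

\begin{lemma}\label{invariants} {\rm(\cite[\S\S2.3, 2.4]{BJ}, \cite[\S5]{B})}
\begin{itemize}
\item[(a)] $\non$ is the least size of a set $G\subseteq\omega^\omega$ such that each $f\in\omega^\omega$ agrees infinitely often with some $g\in G$.
\item[(b)] $\cov$ is the least size of a set $F\subseteq\omega^\omega$ such that no $g\in\omega^\omega$ agrees infinitely often with every $f\in F$.
\item[(c)] If $w(n)\to\infty$, then $\cof$ is the least size of a family of $w$-slaloms such that for each $f\in\omega^\omega$ some member $S$ satisfies $f(n)\in S(n)$ for all large $n$.
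\end{itemize}
\end{lemma}

A filter on $\omega$ is \emph{free} if it is proper and contains the cofinite sets. Two finite sequences are \emph{comparable} if one is an initial segment of the other.

\begin{definition}
Let $D$ be a free filter on $\omega$ and $\kappa$ an infinite cardinal. The principle $\sq{\kappa,D}$ asserts the existence of a function $w\in\omega^\omega$, the \emph{width}, and a set $\mathcal T$ of functions $t:\omega\to\kappa^{<\omega}$ with these properties:
\begin{description}
\item[(i)] $t(n)$ has length $\le w(n)$ for all $t\in\mathcal T$ and $n<\omega$.
\item[(ii)] Covering: each $f:\omega\to\kappa$ is \emph{caught} by some $t\in\mathcal T$, meaning that $f(n)$ is an entry of $t(n)$ for $D$-almost all $n$.
\item[(iii)] Coherence: if $t,t'\in\mathcal T$, then $t(n)$ and $t'(n)$ are comparable for $D$-almost all $n$.
\end{description}
\end{definition}

Fix an arithmetically definable bijection between $\omega$ and $\omega^{<\omega}$. We include in the language of arithmetic the order $\le$ and three definable relations: $E(x,s)$ says that $x$ is an entry of $s$, $C(s,s')$ that $s$ and $s'$ are comparable, and $L(s,y)$ that $s$ has length $\le y$. Adding these symbols makes no difference to the isomorphism of ultrapowers.

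We can now state the characterization.

\begin{theorem}\label{main}
Let $\kappa$ be $\aleph_0$ or $\aleph_1$, and let $D$ be a free filter on $\omega$. Let $N$ be any nonstandard model of $\mathrm{Th}(\mathbb N)$ of cardinality $\kappa$ and cofinality $\kappa$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\sq{\kappa,D}$.
\item[$(ii)$] $A^\omega/D\cong B^\omega/D$ whenever $A\equiv B$ and $|A|,|B|\le\kappa$.
\item[$(iii)$] There is a homomorphism from $N^\omega/D$ onto $\mathbb N^\omega/D$.
\end{itemize}
When $\kappa=\aleph_1$, a further equivalent is:
\begin{itemize}
\item[$(iv)$] For some $w$ there is a family of at most $\aleph_1$ $w$-slaloms such that for each $f\in\omega^\omega$ some member $S$ satisfies $\{n:f(n)\in S(n)\}\in D$.
\end{itemize}
\end{theorem}

\proof $(i)\rightarrow(ii)$: Replacing functions and constants by their graphs, we may assume that the language is relational. If $A\equiv B$, the second player wins every Ehrenfeucht--Fra\"\i ss\'e game of finite length on their reducts to a finite language. So it is enough to prove the next claim.

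\smallskip
\noindent{\bf Claim.} Let $\sq{\kappa,D}$ hold with width $w$. Let $A_n,B_n$ be relational structures of cardinality $\le\kappa$, and let $\tau_n$ be sublanguages such that each symbol is in $\tau_n$ for all large $n$. If for each $n$ the second player wins the game of length $2w(n)$ on $A_n\rest\tau_n$ and $B_n\rest\tau_n$, then $\prod_nA_n/D\cong\prod_nB_n/D$.
\smallskip

For each $n$ fix a winning strategy and an enumeration $\{(a^n_\alpha,b^n_\alpha):\alpha<\kappa\}$ of $A_n\times B_n$. Given $s=\langle\alpha_0,\dots,\alpha_{l-1}\rangle$ with $l\le w(n)$, let the first player play $a^n_{\alpha_0},b^n_{\alpha_0},\dots,a^n_{\alpha_{l-1}},b^n_{\alpha_{l-1}}$. The strategy produces a partial $\tau_n$-isomorphism $p_n(s)$. Note that $s\subseteq s'$ implies $p_n(s)\subseteq p_n(s')$.

For $a\in\prod_nA_n$ and $b\in\prod_nB_n$, write $a\sim b$ if there is $t\in\mathcal T$ such that $(a(n),b(n))\in p_n(t(n))$ for $D$-almost all $n$. Suppose $a_1\sim b_1,\dots,a_k\sim b_k$, with witnesses $t_1,\dots,t_k$. For $D$-almost all $n$ the sequences $t_i(n)$ are pairwise comparable, and the longest of them gives one partial isomorphism containing all the pairs $(a_i(n),b_i(n))$. Hence for each atomic formula $\varphi$, equality included, we have for $D$-almost all $n$
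\[
A_n\models\varphi(a_1(n),\dots,a_k(n))\iff B_n\models\varphi(b_1(n),\dots,b_k(n)).
\]
Thus $\sim$ induces a partial isomorphism between the reduced products.

Given $a\in\prod_nA_n$, choose $f$ with $a(n)=a^n_{f(n)}$, and choose $t\in\mathcal T$ catching $f$. Then $a(n)$ is in the domain of $p_n(t(n))$ for $D$-almost all $n$, so $a\sim b$ for some $b$. The same argument applies on the other side. The partial isomorphism is therefore total and onto, which proves the Claim.

\smallskip
$(ii)\rightarrow(iii)$: This holds because $N\equiv\mathbb N$.

\smallskip
For the next two implications let $\Phi$ be as in $(iii)$. Fix a nonstandard $c\in N$, and let $w$ represent the image under $\Phi$ of the constant function $c$. Suppose that $\sigma\in N^\omega$ and that each $\sigma(n)$ codes a sequence of standard length. Then $L(\sigma(n),c)$ holds for all $n$. Since $\Phi$ preserves $L$, the image of $\sigma$ has a representative $\sigma^*:\omega\to\omega^{<\omega}$ such that $\sigma^*(n)$ has length $\le w(n)$ for every $n$.

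\smallskip
$(iii)\rightarrow(i)$ for $\kappa=\aleph_0$: Let $N=\{e_i:i<\omega\}$. For $g\in\omega^\omega$ let $\sigma_g(n)$ be the code in $N$ of $\langle e_0,\dots,e_{g(n)}\rangle$, and put $\mathcal T=\{\sigma_g^*:g\in\omega^\omega\}$. We have $C(\sigma_g(n),\sigma_{g'}(n))$ for all $g,g',n$. Since $\Phi$ preserves $C$, the family $\mathcal T$ is coherent.

As $\Phi$ is onto, any $f\in\omega^\omega$ represents the image of some $b\in N^\omega$. Write $b(n)=e_{g(n)}$. Then $E(b(n),\sigma_g(n))$ holds for all $n$, so $\sigma_g^*$ catches $f$. Hence $\sq{\aleph_0,D}$ holds with width $w$.

\smallskip
$(iii)\rightarrow(iv)$ for $\kappa=\aleph_1$: Let $\langle c_\alpha:\alpha<\omega_1\rangle$ be increasing and cofinal in $N$, and let $g_\alpha$ represent the image of the constant function $c_\alpha$. Every member of $N^\omega$ is bounded by some $c_\alpha$. Since $\Phi$ is onto and preserves $\le$, every $g\in\omega^\omega$ is $D$-almost everywhere $\le$ some $g_\alpha$.

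Write $N$ as an increasing union of countable sets $\{e^\delta_i:i<\omega\}$, $\delta<\omega_1$. Let $\sigma_{\delta,\alpha}(n)$ code $\langle e^\delta_0,\dots,e^\delta_{g_\alpha(n)}\rangle$. Every $b\in N^\omega$ has the form $b(n)=e^\delta_{g(n)}$ for some $\delta$ and $g$. So for some $\alpha$ we have $E(b(n),\sigma_{\delta,\alpha}(n))$ for $D$-almost all $n$. Applying $\Phi$, we see that every $f\in\omega^\omega$ is caught by some $\sigma^*_{\delta,\alpha}$. The sets of entries of the sequences $\sigma^*_{\delta,\alpha}(n)$ give the required slaloms.

\smallskip
$(iv)\rightarrow(i)$ for $\kappa=\aleph_1$: For each infinite $\delta<\omega_1$, transport the given slaloms along a bijection from $\omega$ to $\delta$. This yields sets $S_\zeta(n)\subseteq\omega_1$ of size $\le w(n)$, for $\zeta<\omega_1$, such that each $f:\omega\to\omega_1$ satisfies $\{n:f(n)\in S_\zeta(n)\}\in D$ for some $\zeta$.

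Take $u^\zeta_n$ from Lemma~\ref{square}. Let $t_\zeta(n)$ be the concatenation of the increasing enumerations of the sets $S_\xi(n)$, where $\xi$ runs through $u^\zeta_n\cup\{\zeta\}$ in increasing order. Its length is at most $(n+1)w(n)$, and its entries include $S_\zeta(n)$. If $\xi<\zeta$, then $\xi\in u^\zeta_n$ for all large $n$, and for these $n$ clause (c) makes $t_\xi(n)$ an initial segment of $t_\zeta(n)$. So $\{t_\zeta:\zeta<\omega_1\}$ witnesses $\sq{\aleph_1,D}$. \qed

For $\kappa\le\aleph_1$, an ultrafilter that $\KT(\kappa)$ supplies for the pair $\mathbb N,N$ must be nonprincipal. By the theorem it then serves for all pairs at once. The first two questions are answered by the next corollary.

\begin{corollary}\label{bounds}
If $D$ is a nonprincipal ultrafilter and $\sq{\aleph_0,D}$ holds, then
\[
\non\le\mathrm{cf}(\omega^\omega/D)\le\cov .
\]
Consequently $\KT(\aleph_0)$ implies $\non\le\cov$, and $\KT(\aleph_1)$ implies $\non=\aleph_1$.
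\end{corollary}

\proof Let $w,\mathcal T$ be witnesses and let $\mu=\mathrm{cf}(\omega^\omega/D)$. Put $t\preceq t'$ if $t(n)\subseteq t'(n)$ for $D$-almost all $n$. This is a linear preorder on $\mathcal T$, since $D$ is an ultrafilter. Taking the largest entry of each $t(n)$ gives a monotone map from $\mathcal T$ onto a cofinal subset of $\omega^\omega/D$, so $\mathcal T$ has cofinality $\mu$. It follows that some $\mu$ members of $\mathcal T$ suffice to catch all functions, and that any fewer than $\mu$ functions are caught by a single member.

Partition $\omega$ into intervals $J_n$ of length $w(n)+1$. At coordinate $n$ identify $\omega$ with the set of functions from $J_n$ to $\omega$, and put $\tilde f(n)=f\rest J_n$. For $t\in\mathcal T$ choose $g_t\in\omega^\omega$ such that, if $t(n)=\langle x_0,\dots,x_{l-1}\rangle$ and $j<l$, then $g_t$ agrees with $x_j$ at the $j$th point of $J_n$. If $t$ catches $\tilde f$, then $g_t$ agrees with $f$ infinitely often. Parts (a) and (b) of Lemma~\ref{invariants} now give $\non\le\mu\le\cov$.

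Finally, $\KT(\aleph_1)$ gives a nonprincipal ultrafilter satisfying $(ii)$ and $(iv)$ of Theorem~\ref{main} for $\kappa=\aleph_1$. It satisfies $\sq{\aleph_0,D}$ by $(ii)$, and $\mu=\aleph_1$ by $(iv)$. \qed

\begin{corollary}\label{null}
The following are equivalent:
\begin{itemize}
\item[$(i)$] $\cof=\aleph_1$.
\item[$(ii)$] Elementarily equivalent structures of cardinality $\le\aleph_1$ have isomorphic reduced powers modulo the cofinite filter.
\item[$(iii)$] If $|A_n|,|B_n|\le\aleph_1$ and each sentence has the same truth value in $A_n$ and $B_n$ for all large $n$, then $\prod_nA_n/D\cong\prod_nB_n/D$ for every free filter $D$.
\end{itemize}
\end{corollary}

\proof In Theorem~\ref{main}$(iv)$ we may increase $w$ so that it tends to infinity. Thus $(i)\leftrightarrow(ii)$ follows from Lemma~\ref{invariants}(c). Clearly $(iii)\rightarrow(ii)$.

Assume $(ii)$, and let $w,\mathcal T$ witness $\sq{\aleph_1,D}$ for the cofinite filter. Let $A_n,B_n$ be as in $(iii)$, in a relational language. In a finite relational language there are only finitely many inequivalent sentences of each quantifier rank. So there is a function $k(n)\to\infty$ such that the second player wins the game of length $2k(n)$ on the reducts of $A_n$ and $B_n$ to the first $k(n)$ symbols.

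Choose $m_0<m_1<\cdots$ with $k(i)\ge w(n)$ for $i\ge m_n$. At coordinate $n$ identify $\omega_1$ with the set of functions from $[m_n,m_{n+1})$ to $\omega_1$. If $t(n)=\langle x_0,\dots,x_{l-1}\rangle$, put $t'(i)=\langle x_0(i),\dots,x_{l-1}(i)\rangle$ for $m_n\le i<m_{n+1}$. Let $t'(i)$ be empty for $i<m_0$. The functions $t'$, for $t\in\mathcal T$, witness the principle with width $k$ for the cofinite filter, and hence for every free filter. Now apply the Claim. \qed

We can now answer the third question, and decide $\KT(\aleph_0)$ and $\KT(\aleph_1)$ in the other familiar models with $\mathfrak c=\aleph_2$. We take these over a ground model of GCH, and refer to \cite[\S11]{B} for their cardinal invariants. The Hechler and random cases are covered by \cite{G}.

\begin{corollary}
In the Sacks model $\KT(\aleph_1)$ holds, and every nonprincipal ultrafilter witnesses it. It also holds in the Cohen model. In the Hechler model $\KT(\aleph_0)$ holds and $\KT(\aleph_1)$ fails. In the random, Laver, Mathias and Miller models $\KT(\aleph_0)$ fails.
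\end{corollary}

\proof The Sacks model satisfies $\cof=\aleph_1$, so Corollary~\ref{null} applies. The Hechler model satisfies $\non=\cov=\mathfrak c=2^{<\mathfrak c}=\aleph_2$, so we can use Goto's sufficient condition and Corollary~\ref{bounds}.

The last four models satisfy $\cov=\aleph_1$. The random, Laver and Mathias models satisfy $\non=\aleph_2$. The Miller model satisfies $\mathfrak g=\aleph_2$, and $\mathfrak g\le\mathrm{cf}(\omega^\omega/D)$ for every nonprincipal ultrafilter $D$ by \cite{BM}. In each case Corollary~\ref{bounds} refutes $\KT(\aleph_0)$.

For the Cohen model, index the Cohen reals by $\omega_2+\omega_1$. Let $W_\alpha$ be the model generated by the first $\omega_2+\alpha$ of them, and regard the next one as a generic slalom $S_\alpha$ of width $w(n)=n$. Consider the sets $\{n:f(n)\in S_\alpha(n)\}$, for $\alpha<\omega_1$ and $f\in\omega^\omega\cap W_\alpha$. Any finitely many have infinite intersection, by genericity and induction on the largest $\alpha$ involved. Every real lies in some $W_\alpha$, so a nonprincipal ultrafilter containing these sets satisfies Theorem~\ref{main}$(iv)$. \qed

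In Corollary~\ref{null}$(iii)$ one cannot merely assume that the two products are elementarily equivalent. For the same reason, some side condition is unavoidable in \cite{GS2}.

\begin{corollary}
CH is equivalent to the following statement: for every nonprincipal ultrafilter $D$ on $\omega$ and all countable structures $A_n,B_n$, if $\prod_nA_n/D\equiv\prod_nB_n/D$ then $\prod_nA_n/D\cong\prod_nB_n/D$.
\end{corollary}

\proof Under CH the ultraproducts are finite or saturated of cardinality $\aleph_1$, and the statement follows.

For the converse, fix a nonprincipal ultrafilter $U$ on $\omega$ and use the index set $\omega\times\omega$. Let $X\in D$ iff $\{i:\{j:(i,j)\in X\}\in U\}\in U$. Put $B_{i,j}=(\mathbb N,i)$, where $i$ interprets a new constant. Let each $A_{i,j}$ be one fixed countable model $(N,c)$ of the theory of $\prod B_{i,j}/D$. Then $c$ is nonstandard. By assumption there is an isomorphism from $N^{\omega\times\omega}/D$ to $\mathbb N^{\omega\times\omega}/D$ sending $c$ to the class of $(i,j)\mapsto i$. The proof of $(iii)\rightarrow(i)$ in Theorem~\ref{main} gives a witness $\mathcal T$ to $\sq{\aleph_0,D}$ of width $w(i,j)=i$.

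For $r\in2^\omega$ let $f_r(i,j)$ be the code of $r\rest j$, and let $Y_t=\{r:t\mbox{ catches }f_r\}$. For fixed $t$ and $i$, at most $i$ reals $r$ have the property that $f_r(i,j)$ is an entry of $t(i,j)$ for $U$-almost all $j$. Hence each $Y_t$ is countable. By coherence the sets $Y_t$ form a chain under inclusion, and by covering their union is $2^\omega$. A chain of countable sets has a union of size at most $\aleph_1$, so CH holds. \qed

Finally, we show that the countable version of Corollary~\ref{null}$(ii)$ is strictly weaker than $\cof=\aleph_1$. The idea of filling a generic chain along a finite support iteration is due to Laver \cite{L}, and was combined with Martin's Axiom in \cite{BFZ}.

\begin{theorem}
Let $\theta=\theta^{<\theta}>\aleph_1$. Some ccc forcing extension satisfies Martin's Axiom, $\mathfrak c=\theta$, and $\sq{\aleph_0,D}$ for the cofinite filter $D$. In this extension, elementarily equivalent countable structures have isomorphic reduced powers modulo every free filter.
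\end{theorem}

\proof We use a finite support iteration $\langle P_\zeta,\dot Q_\zeta:\zeta<\theta\rangle$. At odd stages we force with ccc posets of size $<\theta$, with the usual bookkeeping for Martin's Axiom. At an even stage $\zeta$ the bookkeeping provides a function $f_\zeta\in\omega^\omega$, in such a way that every function in the final model is treated. We then add $t_\zeta:\omega\to\omega^{<\omega}$.

Call $n+1-|s|$ the \emph{room} of a sequence $s$ at $n$. We maintain two requirements for even $\xi<\eta$: the room of $t_\xi(n)$ at $n$ tends to infinity, and $t_\xi(n)\subseteq t_\eta(n)$ for all large $n$.

For even $\zeta$, a condition in $Q_\zeta$ is a triple $(\sigma,F,k)$ such that:
\begin{itemize}
\item the \emph{stem} $\sigma$ is a finite sequence, and each $\sigma(n)\in\omega^{\le n+1}$ has $f_\zeta(n)$ as an entry;
\item $F$ is a finite set of even ordinals below $\zeta$, and $k<\omega$;
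\item for $n\ge|\sigma|$ the sequences $t_\xi(n)$, $\xi\in F$, are pairwise comparable, and their union $t_F(n)$ has room $>k$ at $n$.
\end{itemize}
A condition $(\sigma',F',k')$ extends $(\sigma,F,k)$ if $\sigma'\supseteq\sigma$, $F'\supseteq F$, $k'\ge k$, and for $|\sigma|\le n<|\sigma'|$ the sequence $\sigma'(n)$ extends $t_F(n)$ and has room $\ge k$ at $n$.

A stem can always be lengthened by the values $t_F(n)^\frown\langle f_\zeta(n)\rangle$. Once it is long enough, we can add any given even $\xi<\zeta$ to $F$ and increase $k$. So the union $t_\zeta$ of the generic stems satisfies the two requirements. If the iteration is ccc, the functions $t_\zeta$ witness the principle with width $n+1$, and we are done by Theorem~\ref{main}.

Assume that $P_\zeta$ is ccc and $\zeta$ is even. Call even stages $\xi,\eta$ \emph{aligned} if $t_\xi(n)$ and $t_\eta(n)$ are comparable for \emph{every} $n$.

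\smallskip
\noindent{\bf Claim.} $P_\zeta$ forces that every $\omega_1$-sequence $\langle\xi_\alpha\rangle$ of even ordinals below $\zeta$ has aligned terms $\xi_\alpha,\xi_\beta$ with $\alpha<\beta$.
\smallskip

The Claim implies that $Q_\zeta$ is ccc. Indeed, consider conditions $(\sigma,F_\alpha,k)$, $\alpha<\omega_1$, with $F_\alpha\ne\emptyset$, and let $\xi_\alpha=\max F_\alpha$. After thinning, there is $m$ such that $t_{F_\alpha}(n)=t_{\xi_\alpha}(n)$ for $n\ge m$, while $t_{F_\alpha}(n)$ does not depend on $\alpha$ for $|\sigma|\le n<m$. If $\xi_\alpha$ and $\xi_\beta$ are aligned, then $(\sigma,F_\alpha\cup F_\beta,k)$ is a common extension.

To prove the Claim, suppose first that uncountably many terms are $\le$ a fixed even $\gamma<\zeta$. Thin them so that, for a single $m$, the functions $t_{\xi_\alpha}$ agree below $m$ and satisfy $t_{\xi_\alpha}(n)\subseteq t_\gamma(n)$ for $n\ge m$. Any two are then aligned. We call this the bounded case.

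It remains to refute the following: $\mathrm{cf}(\zeta)=\omega_1$, and some $r$ forces that $\dot X$ is an unbounded set of even ordinals below $\zeta$, no two of them aligned. Fix a continuous increasing sequence $\langle\delta_\alpha:\alpha<\omega_1\rangle$ cofinal in $\zeta$. For each limit $\alpha$ choose $r_\alpha\le r$ and $\zeta_0\ge\delta_\alpha$ with $r_\alpha\Vdash\zeta_0\in\dot X$.

We prepare $r_\alpha$ from the top down. Suppose that $\zeta_i\ge\delta_\alpha$ has been defined. Strengthen $r_\alpha\rest(\zeta_i+1)$ so that $r_\alpha\rest\zeta_i$ decides $r_\alpha(\zeta_i)=(\sigma_i,F_i,k_i)$, where $F_i\neq\emptyset$ and $m_i=|\sigma_i|$ is at least $m_{i-1}$ if $i>0$. Writing $\zeta_{i+1}=\max F_i$ and $K_i=\max_{l\le i}k_l+2i+2$, we also require that $r_\alpha\rest\zeta_i$ force
\[
(*)_i\qquad\mbox{for all $n\ge m_i$, \ $t_{F_i}(n)=t_{\zeta_{i+1}}(n)$ has room $\ge K_i$ at $n$.}
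\]
This can be done by adding $0$ to the second component and lengthening the stem, without changing the third component. The process stops with some $\zeta_{j+1}<\delta_\alpha$. We write $\zeta^\alpha_i$ to show the dependence on $\alpha$.

By pressing down and thinning, we find an even $\gamma<\zeta$ and uncountably many $\alpha$ such that:
\begin{itemize}
\item $\zeta^\alpha_{j+1}<\gamma<\delta_\alpha$ and $r_\alpha\rest\delta_\alpha\in P_\gamma$;
\item $j$ and the $\sigma_i,k_i$ do not depend on $\alpha$;
\item $r_\alpha\in P_{\delta_\beta}$ whenever $\alpha<\beta$.
\end{itemize}
Since $P_{\gamma+1}$ is ccc, some condition forces that uncountably many $r_\alpha\rest\gamma$ lie in its generic filter. By the bounded case there are $\alpha<\beta$ and $q\in P_{\gamma+1}$, below $r_\alpha\rest\gamma$ and $r_\beta\rest\gamma$, such that $q$ forces $\zeta^\alpha_{j+1}$ and $\zeta^\beta_{j+1}$ to be aligned. Join $q$ with the parts of $r_\alpha$ and $r_\beta$ above $\gamma$. We strengthen the resulting condition successively at the stages
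\[
\zeta^\alpha_j<\dots<\zeta^\alpha_0<\zeta^\beta_j<\dots<\zeta^\beta_0,
\]
which we rename $\eta_1<\dots<\eta_{2j+2}$. At each stage we make two changes.

First, we lengthen the stem to $m_j$. Let $i<j$ and $m_i\le n<m_{i+1}$. The stages still lacking a value at $n$ are $\zeta^\alpha_i,\dots,\zeta^\alpha_0,\zeta^\beta_i,\dots,\zeta^\beta_0$. Begin with $\sigma_{i+1}(n)$, which is the value at $n$ of both $\zeta^\alpha_{i+1}$ and $\zeta^\beta_{i+1}$. Give each of these $2i+2$ stages $\eta$ in turn the preceding value followed by $f_\eta(n)$. By $(*)_l$ for $l\le i$, each new value extends the sequence $t_{F_l}(n)$ that it is required to extend. Its room is at least $K_i-2i-2\ge k_l$. So these extensions are legitimate.

Second, at stage $\eta_h$ we add $\zeta^\alpha_{j+1},\zeta^\beta_{j+1},\eta_1,\dots,\eta_{h-1}$ to the second component and raise the third to $K_j-h$. We check by induction on $h$ that the result is a condition. Let $n\ge m_j$. The values at $n$ of $\zeta^\alpha_{j+1}$ and $\zeta^\beta_{j+1}$ are comparable and have room $\ge K_j$. The changes already made ensure that $t_{\eta_1}(n)\subseteq\dots\subseteq t_{\eta_{h-1}}(n)$ extend both values and have room $\ge K_j-h+1$. By $(*)_l$, the old sequence $t_{F_l}(n)$ is one of those just listed. This verifies the requirement.

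The final condition forces $t_{\zeta^\alpha_0}(n)\subseteq t_{\zeta^\beta_0}(n)$ for all $n$. For $n<m_0$ both equal $\sigma_0(n)$. The first change covers $m_0\le n<m_j$, and the second covers $n\ge m_j$. So two members of $\dot X$ are forced to be aligned, a contradiction. This proves the Claim and the theorem. \qed

The positive results above concern structures of cardinality at most $\aleph_1$. They do not reach the Ax--Kochen isomorphism $\prod_p\mathbb Q_p/D\cong\prod_p\mathbb F_p((t))/D$, which can fail when CH fails \cite{S3}. We do not know whether its truth for every nonprincipal ultrafilter implies CH.

\end{document}
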